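# Complete loading of a surface state by soliton scattering with a modulated interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bright soliton that hits the edge of an optical lattice is known, from simulations, to leave part of its atoms in surface states. We prove that the transfer can be made complete and selective. For a generic one-dimensional lattice and any of its surface states, an explicit modulation of the scattering length moves a fraction arbitrarily close to one of a wide incoming soliton into that state. The lattice is static and the state is initially empty. The modulation ends at zero interaction, so the population is permanent. We give the final population in closed form, with an error bound. The result extends to prescribed superpositions of surface states and to the exact dynamics of many bosons.

## Introduction

Guided matter waves can be scattered on potentials made of light, and a Feshbach resonance allows the interaction to be tuned during the collision. Without interactions the population of each bound state is conserved, so an incoming packet cannot fill one. With interactions it can. Simulations and reduced models show that a bright soliton leaves atoms on a point defect [1] or in a well [2].

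Damon, Georgeot and Guéry-Odelin [3] extended this idea to the Tamm and Shockley states at the edge of a lattice. They found numerically that part of the soliton stays at the edge and becomes a linear surface state when the interaction is switched off. The rest is reflected or transmitted, and a smooth edge traps atoms in several states at once. The rigorous studies of soliton–defect collisions in [4] describe the outgoing fragments or the motion over finite times. We know of no earlier scheme shown to put the whole soliton into one chosen surface state.

Here we obtain such a transfer with the same ingredients as [3]: a soliton, a static lattice and a tunable scattering length. The difference is that the scattering length oscillates around zero before it vanishes. Atoms already in the surface state then feel an oscillating mean field and emit a wave, which we arrange to cancel the Bragg reflection of the soliton.

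Absorption by destructive interference is borrowed from photon catching with a tunable coupler [5]. Modulation of the scattering length has been proposed for transfers between trapped modes [6] and realized with lithium-7 [7]. The new difficulty is that the coupler consists of the captured atoms themselves. It is absent at first, and it must be grown without filling other states.

We first state the protocol and the result, and collect the linear estimates. We then treat the empty state and the occupied state in turn, and finish with the extensions.

## Solitons and lattice

In units $\hbar=2m=1$ the Gross–Pitaevskii equation reads

$$i\partial_t\psi=H\psi+g(t)F(\psi),\qquad H=-\partial_x^2+V,\qquad F(\psi)=|\psi|^2\psi,\tag{1}$$

with $\int|\psi|^2=1$. The real bounded potential $V$ vanishes for $x\le0$ and is periodic for $x$ large. The edge in between is arbitrary. This covers a semi-infinite sinusoidal lattice with a sharp or smoothed edge, and also a single well backed by a step.

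A *gap* is an interval of the resolvent set of the periodic operator. The eigenvalues $E_0,\dots,E_n$ of $H$ are negative, simple and lie in gaps. Their real normalized eigenfunctions $\phi_i$ decay exponentially on both sides: these are the surface states. The labels are not ordered by energy, and the target $\phi=\phi_0$ is any one of them. We assume:

- **(G1)** If $\lambda<0$ is a gap edge, or if $\lambda=0$ lies in the closure of a gap, then $Hh=\lambda h$ has no nonzero bounded solution.
- **(G2)** $2E_0\ne E_i+E_j$ for $i,j\ge1$.

Both conditions are generic. Adding a small constant to $V$ on an interval in the vacuum turns the Prüfer angle strictly monotonically, which restores (G1). A small perturbation along $\phi_i^2+\phi_j^2-2\phi^2$ on that interval then restores (G2). This function is nonzero there, being a sum of exponentials with distinct rates.

Choose an incident energy $E=k^2>0$ in a gap, so that the lattice reflects totally, and put $\omega=E-E_0$. Let $u$ be the real solution of $Hu=Eu$ that decays in the lattice and equals $e^{i\Theta}+e^{-i\Theta}$ for $x\le0$, where $\Theta=kx+\vartheta$. Set

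$$d=\int\phi^3u,\qquad \tilde d=\int\phi u^3 .$$

We call $E$ *admissible* if:

- **(A1)** $E_0-\omega$ is not in the spectrum of $H$.
- **(A2)** $d\ne0$ and $\tilde d\ne0$.
- **(A3)** $\omega\notin\{4E,8E\}$, and $m\omega\ne E_i+E_j-E_l-E_0$ for $1\le|m|\le4$ and $0\le i,j,l\le n$.

Condition (A1) holds for all large $E$. Lemma 1 below shows that (A2) and (A3) exclude only isolated energies. All gaps of a sinusoidal lattice are open [8], so such a lattice has infinitely many windows of admissible energies.

Let $L$ be the soliton width, and write

$$\varepsilon=L^{-1/2},\qquad \tau=\varepsilon^2t,\qquad X=\frac{\varepsilon^2x}{2k},\qquad f(\tau)=\frac{\operatorname{sech}(2k\tau)}{\sqrt2}.$$

At time $t_0=-(L/k)\ln L$ we launch

$$\psi=\varepsilon f(\tau-X)\,e^{i\Theta-iEt}.\tag{2}$$

This is the exact free soliton for $g=-4/L$, with velocity $2k$.

Fix $M>0$ and a smooth window $0\le\theta(\tau)\le1$. It equals one on $[-M,M]$, vanishes outside $[-M-1,M+1]$, and is nondecreasing for $\tau<0$. Put $y=\theta f$, $c=-2ik/d$ and $a(t)=\langle\phi,\psi(t)\rangle$. The protocol has three stages.

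1. *Approach.* Keep $g=-4/L$ until $\tau=-M-3$.
2. *Seeding.* For $-M-3<\tau<-M-1$, apply two smooth pulses,
$$g=-2\gamma_1(\tau)\sin\omega t-2\gamma_2(\tau)\sin2\omega t.\tag{3}$$
3. *Capture.* From $t_1=-(M+1)L$ on, take
$$g=\frac{2\varepsilon y(\tau)}{|a|^4}\operatorname{Re}\big(c\,\bar a\,e^{-iEt}\big).\tag{4}$$

No measurement is involved: solving (1) and (4) once defines the function $g(t)$. It vanishes for $t\ge(M+1)L$.

**Theorem.** *Assume (G1) and (G2), and let $E$ be admissible. There are pulses $\gamma_1,\gamma_2$, independent of $L$, such that for all large $L$ the protocol is well defined and, for all $t\ge(M+1)L$,*

$$|\langle\phi,\psi\rangle|^2=k\int\theta(2-\theta)\operatorname{sech}^2(2k\tau)\,d\tau+O(L^{-1/2}).\tag{5}$$

*Every other surface state has population $O(L^{-1})$.*

The main term of (5) is at least $\tanh(2kM)$. Taking first $M$ and then $L$ large brings the population arbitrarily close to one.

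## Linear waves at the edge

We write $\|\cdot\|$ for the $H^2(\mathbb R)$ norm, which is equivalent to the graph norm of $H$. We also use

$$\|h\|_\pm=\big\|e^{\pm\mu\sqrt{1+x^2}}h\big\|,\qquad \|h\|_{\rm ul}=\sup_j\|h\|_{H^2(j,j+1)}.$$

Here $\mu>0$ is much smaller than all decay rates that occur. Multiplication by $h$ is bounded by $C\|h\|_{\rm ul}$ in each of these norms. A term is *localized* if it is estimated in $\|\cdot\|_+$.

Let $P$ project off $\phi$, and let $P_c$ project off all the $\phi_i$. Constants in $\lesssim$ may depend on $V$, $E$ and $\theta$, but never on $L$.

For complex $\zeta=\kappa^2$, let $u_\pm$ be the solutions of $Hh=\zeta h$ that decay at $\pm\infty$. Thus $u_-=e^{-i\kappa x}$ for $x\le0$, and $u_+$ is a Floquet solution in the periodic region. By Floquet theory [8], $u_+$ is meromorphic off the bands. Suitably normalized, it is continuous up to the real axis, and it carries nonzero flux inside the bands.

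**Lemma 1.** *In each gap, the positive energies that violate (A2) or (A3) are isolated.*

*Proof.* For (A3) this is clear. Normalize $u_+(0)=1$, and write $u_+=C_1e^{-i\kappa x}+C_2e^{i\kappa x}$ and $\phi=\phi(0)e^{\kappa_0x}$ for $x\le0$.

In $\int\phi^3u_+$ and $\int\phi u_+^3$, the contributions of $x<0$ are rational functions of $\kappa,C_1,C_2$. Both integrals therefore continue meromorphically from the gap, through the upper half-plane, to $\zeta=E_0$. There $\kappa=i\kappa_0$, $C_1\to1$ and $C_2=O(\zeta-E_0)$.

The only denominator that vanishes is $\kappa_0+i\kappa$, and its numerator contains $C_2^2$. The two limits are thus $\phi(0)^{-1}\int\phi^4$ and $\phi(0)^{-3}\int\phi^4$. Neither function vanishes identically. ∎

**Lemma 2.** *If $h=P_ch$ solves $i\partial_th=Hh+P_c(J_1+J_2)$ on a time interval, with initial value $h_{\rm in}$, then*

$$\sup\|h\|+\Big(\int\|h\|_-^2dt\Big)^{1/2}\lesssim\|h_{\rm in}\|+\int\|J_1\|\,dt+\Big(\int\|J_2\|_+^2dt\Big)^{1/2}.\tag{6}$$

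*Proof.* By Kato's smoothing theory [9], applied to $h$ and $Hh$, it suffices to bound $w(H-\zeta)^{-1}P_cw$ on $L^2$ uniformly for $\operatorname{Im}\zeta>0$, where $w=e^{-\mu|x|}$. Only $\zeta$ near the continuous spectrum matters. Up to sign, the Green function is $u_-(x_<)u_+(x_>)/W$, with $W=u_+'(0)+i\kappa u_+(0)$.

For bounded $\zeta$, give $u_+$ unit Cauchy data at $0$. The transfer matrix over $j$ periods is $O((1+j)|\rho|^{-j})$, where $|\rho|\le1$ is the Floquet multiplier of $u_+$. The numerator is therefore $O(1+|x_<|+|x_>|)$.

Next, $W$ does not vanish on the continuous spectrum. Since $u_+$ carries nonnegative flux, for real $\kappa>0$ we have

$$|W|^2\ge|u_+'(0)|^2+\kappa^2|u_+(0)|^2 .$$

At a nonpositive energy inside a band, $u_+$ carries flux and $u_-$ does not. The remaining points are covered by (G1). In particular the eigenvalues cannot accumulate, so $n$ is finite.

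For large $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta\le1$, the quantity $|u_\pm|^2+|u_\pm'/\kappa|^2$ has logarithmic derivative $O(1/|\kappa|)$. Normalize it to one at $x=0$. Then $|u_\pm|\lesssim e^{\mu|x|/2}$, and the flux inequality gives $|W|\gtrsim|\kappa|$. ∎

**The emitted wave.** Let $v$ be the outgoing solution of

$$(H-E)v=-cP\phi^3.\tag{7}$$

It decays in the lattice, and both $u$ and $v$ are orthogonal to $\phi$. As $x\to-\infty$, $v$ approaches $Ce^{-i\Theta}$ exponentially fast.

Multiplying (7) by $u$ and integrating gives $-2ikC=-cd$, so $C=-1$. Thus $v$ cancels the reflected part of $u$, which explains the choice of $c$. Multiplying (7) by $\bar v$ gives the second of the identities

$$\operatorname{Im}\big(\bar c\langle\phi^3,u\rangle\big)=2k,\qquad\operatorname{Im}\big(\bar c\langle\phi^3,v\rangle\big)=-k.\tag{8}$$

Let $\chi$ be smooth, equal to one for $x\le-1$ and zero for $x\ge0$. We describe the atoms in flight by

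$$\begin{aligned}\Psi_+=\varepsilon e^{-iEt}\Big\{&\chi\big[f(\tau-X)e^{i\Theta}+(f-y)(\tau+X)e^{-i\Theta}\big]\\&+(1-\chi)f(\tau)u+y(\tau)\big(v+\chi e^{-i\Theta}\big)\Big\}.\end{aligned}\tag{9}$$

We have $\|\Psi_+\|_{\rm ul}\lesssim\varepsilon$ and, in the norm $\|\cdot\|_-$,

$$\Psi_+=\varepsilon e^{-iEt}(fu+yv)+O(\varepsilon^3).\tag{10}$$

The envelopes in (9) move with the group velocity, so their first derivatives cancel in the vacuum. Substitution gives

$$(i\partial_t-H)\Psi_+=S_+P\phi^3+R_{\rm far}+R_{\rm loc},\qquad S_+=\varepsilon cye^{-iEt}.\tag{11}$$

The term $R_{\rm far}$ contains second derivatives of the envelopes, and $\|R_{\rm far}\|\lesssim\varepsilon^4$. The term $R_{\rm loc}$ equals $\varepsilon^3e^{-iEt}$ times a localized function. That function and its $\tau$-derivative are $O(e^{-2k|\tau|})$.

**The interaction in flight.** Up to a localized term of size $\varepsilon^3$,

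$$F(\Psi_+)=\varepsilon^3e^{-iEt}\chi\sum_{q=\pm1,\pm3}p_q(\tau,X)e^{iq\Theta},$$

with smooth envelopes $p_q$ that decay exponentially in $X$. If $g=\sum_{m=\pm1,\pm2}G_m(t)e^{-im\omega t}$, define

$$\Omega=\varepsilon^3\chi\sum_{m,q}\frac{G_m\,p_q\,e^{iq\Theta-i(E+m\omega)t}}{E+m\omega-q^2E}.$$

The denominators are nonzero by (A3). Differentiation gives $(i\partial_t-H)\Omega=gF(\Psi_+)+R_1+R_2$, with

$$\begin{aligned}\|\Omega\|&\lesssim\varepsilon^2|G|,&\|\Omega\|_-&\lesssim\varepsilon^3|G|,\\ \|R_1\|&\lesssim\varepsilon^2|\dot G|+\varepsilon^4|G|,&\|R_2\|_+&\lesssim\varepsilon^3|G|.\end{aligned}\tag{12}$$

Subtracting $P_c\Omega$ before applying (6) thus replaces the extended source $gF(\Psi_+)$ by $R_1+R_2$.

## Empty surface state: seeding

We now give the surface state the amplitude $K\varepsilon$, for any prescribed $K\ge1$. In this section constants may depend on $K$.

For $t\le t_1$ we have $y=0$ in (9). Consider

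$$\psi_{\rm app}=\Psi_++\varepsilon b(\tau)\phi e^{-iE_0t}$$

with $b$ real. By (10), $\langle\phi,gF(\psi_{\rm app})\rangle$ equals, to leading order,

$$\varepsilon^3e^{-iE_0t}\,g\,\big\langle\phi,F(b\phi+fue^{-i\omega t})\big\rangle .$$

Inserting (3) and averaging over $\omega t$ leads us to impose

$$b'=\gamma_1\big(\tilde df^3+dfb^2\big)+\gamma_2f^2b\int\phi^2u^2,\qquad b(-M-3)=0.\tag{13}$$

Take for $\gamma_1$ a small bump in $(-M-3,-M-2)$ with the sign of $\tilde d$. It makes $b$ positive. Then take for $\gamma_2$ a bump in $(-M-2,-M-1)$. It multiplies $b$ by any desired positive factor, so we can arrange $b(-M-1)=K$.

Initially $\psi-\psi_{\rm app}$ consists of soliton tails of size $O(L^{-2})$. We claim that the Duhamel integral of the residual

$$gF(\psi_{\rm app})-(i\partial_t-H)\psi_{\rm app}$$

is $O(\varepsilon^2\ln L)$ in $H^2$, uniformly for $t\le t_1$.

For its $P_c$ component we use (6) and (12). All localized terms have time-$L^2$ norm $O(\varepsilon^2)$, and $\Omega=O(\varepsilon^2)$. The terms $R_1$ and $R_{\rm far}$, and the interaction during the approach, are $O(\varepsilon^4)$ and last a time $O(L\ln L)$.

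Up to $O(\varepsilon^4)$, its component on $\phi_i$ is a finite sum of terms $\varepsilon^3C_m(\tau)e^{-i(E_0+m\omega)t}$, with $|m|\le4$ and with $C_m,C_m'$ integrable. By (A3), the only resonant term has $i=m=0$, and (13) cancels it. Integration by parts bounds the other terms by $O(\varepsilon^3)$. This proves the claim.

While $\|\psi-\psi_{\rm app}\|\le\varepsilon$, the nonlinearity has Lipschitz constant $O(\varepsilon^2|g|)$, whose time integral is bounded. Gronwall's inequality gives, for large $L$,

$$\big\|\psi(t_1)-\Psi_+(t_1)-K\varepsilon\phi e^{-iE_0t_1}\big\|\lesssim\varepsilon^2\ln L.\tag{14}$$

## Occupied surface state: capture

In this section constants are independent of $K$ and of a large number $B$. We take $K=B^3$, and then $L$ so large that the error in (14) is at most $\varepsilon$.

Write $A=|a|$, $z=a/A$ and $\alpha=e^{iE_0t}a$. The purpose of (4) is that $gF(a\phi)=S\phi^3$, with

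$$S=gA^2a=S_++S_-,\qquad S_-=\varepsilon\bar cy\,z^2e^{iEt}.\tag{15}$$

The resonant source $S_+$ is exactly the one in (11), whatever the value of $a$. The source $S_-$ oscillates near the energy $E_0-\omega$. By (A1), the response to it is localized:

$$\Psi_-=\varepsilon yz^2e^{iEt}v_-,\qquad v_-=-\bar c\,(H-E_0+\omega)^{-1}P\phi^3.$$

We decompose

$$\psi=a\phi+\xi,\qquad\xi=P\Psi_++\Psi_-+r,\qquad r=r_c+r_b,$$

where $r_c=P_cr$ and $r_b=\sum_{i\ge1}\beta_i\phi_ie^{-iE_it}$.

**Reference amplitude.** Define

$$Y(\tau)=2k\int_{-\infty}^\tau y(2f-y),\qquad A_*^2=K^2\varepsilon^2+Y,\qquad\eta=\frac{\varepsilon y}{A_*},\qquad\Gamma=\frac{\eta}{A_*^2}.$$

The function $f$ is bounded below on the support of $\theta$, so $y\lesssim Y'$. Also $\theta^2=2\int\theta\theta'\lesssim\int\theta$, so $y\lesssim A_*$. For integrals over $t\ge t_1$, these two facts give

$$\eta\lesssim\varepsilon,\qquad\int\eta^2dt\lesssim1,\qquad\varepsilon\Gamma\lesssim1,\qquad\varepsilon^2\!\int\Gamma\,dt\lesssim\frac1K,\qquad\int\frac{|y'|}{A_*^3}\,d\tau\lesssim\frac1{\varepsilon^{2}}.\tag{16}$$

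For the last bound, integrate by parts on $\tau<-M$, where $y'\ge0$, and use $y\lesssim A_*$. For $\tau\ge-M$ we have $A_*\gtrsim1$.

Let $s_b(t)$ be the supremum of $|\beta|$ on $[t_1,t]$. Let $s_c(t)$ be the left side of (6) for $r_c$ on that interval. We argue by continuity, assuming up to time $t\le(M+1)L$ that

$$s_b+s_c\le B\varepsilon,\qquad|A^2-A_*^2|\le\tfrac12A_*^2.\tag{17}$$

By (14), this holds at $t_1$. It keeps $a$ away from zero and $\psi$ bounded in $H^2$, so the solution of (1) and (4) can be continued. It remains to improve both bounds in (17).

Under (17) we have $|g|\lesssim\Gamma$, $|g|A^2\lesssim\eta$ and $\|\xi\|_{\rm ul}\lesssim B\varepsilon\lesssim A$. Moreover,

$$\|\xi\|_-\lesssim\varepsilon+|\beta|+\|r_c\|_- .$$

Projecting (1) on $\phi$ gives

$$|\dot\alpha|\lesssim\eta A,\qquad\dot z+iE_0z=-igA^2z\int\phi^4+O\big(\eta\|\xi\|_-/A\big).\tag{18}$$

The remainder solves

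$$i\partial_tr=Hr+P\big(T_1+T_2+gF(\xi)-R_{\rm far}-R_{\rm loc}-R_-\big),\tag{19}$$

where

$$\begin{aligned}T_1&=g\phi^2\big(2A^2\xi+a^2\bar\xi\big),\qquad T_2=g\phi\big(2a|\xi|^2+\bar a\xi^2\big),\\R_-&=i\varepsilon e^{iEt}\big[\varepsilon^2y'z^2+2yz(\dot z+iE_0z)\big]v_-.\end{aligned}$$

**Atoms in the continuum.** The localized terms obey

$$\|T_1\|_++\|T_2\|_+\lesssim\eta\|\xi\|_-,\qquad\|R_-\|_+\lesssim\varepsilon\eta+\varepsilon^3|y'|.$$

The terms $R_{\rm far}$ and $R_{\rm loc}$ have time-$L^1$ norm $O(\varepsilon)$. So does $gF(\xi)-gF(\Psi_+)$, because $\int\Gamma B^3\varepsilon^3dt\lesssim\varepsilon B^3/K$.

For $gF(\Psi_+)$ we use (12) with $G_1=\overline{G_{-1}}=\varepsilon yc\bar\alpha/A^4$. Here

$$|G|\lesssim\Gamma,\qquad|\dot G|\lesssim\varepsilon^3|y'|/A_*^3+\eta\Gamma .$$

By (16), $\Omega$, $R_1$ and $R_2$ each contribute $O(\varepsilon)$ to (6). The contribution of $\eta\|r_c\|_-$ is $O(\varepsilon s_c)$ and can be absorbed on the left. Hence

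$$s_c(t)^2\lesssim\varepsilon^2+\int_{t_1}^t\eta^2s_b^2\,dt'.\tag{20}$$

**The other surface states.** From (19),

$$|\dot\beta|\lesssim\eta\big(\varepsilon+|\beta|+\|r_c\|_-\big)+\varrho(t),\qquad\int\varrho\,dt\lesssim\varepsilon.\tag{21}$$

Here $\varrho$ collects $gF(\xi)$, $R_{\rm far}$, $R_{\rm loc}$, the $y'$ term of $R_-$ and the error in (10). This bound alone is insufficient, since $\int\eta\,dt$ is of order $1/\varepsilon$. We must use the oscillations.

The derivative of $|\beta|^2$ is twice the imaginary part of the scalar product of $r_b$ with the source in (19). Drop $r_c$ from $T_1$ and $T_2$, and insert (10) and (18). The error is bounded by

$$C|\beta|\big[\eta\|r_c\|_-+\eta^2(\varepsilon+|\beta|)+\varrho\big].$$

Terms of the form $\bar\beta_i\beta_j$ come from multiplying $r_b$ by a real function, so they cancel in the imaginary part. What remains is a finite sum of terms $\mathcal M(t)e^{i\nu t}$ of the following types, or their conjugates, with $i,j,l\ge1$ and $|m|\le3$.

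| Monomial in $\mathcal M$ | Size of its coefficient | Frequency $\nu$ |
|---|---|---|
| $\bar\beta_i$ | $\eta\varepsilon$ | $E_i-E_0+m\omega$ |
| $\bar\beta_i\bar\beta_j$ | $\eta$ | $E_i+E_j-2E_0+m\omega$ |
| $\bar\beta_i\bar\beta_j\beta_l$ | $\eta/A$ | $E_i+E_j-E_l-E_0\pm\omega$ |

No frequency vanishes, by (G2) and (A3). The coefficients depend on time only through $y$, $f$ and $\alpha$. Using (18) and $|\beta|\lesssim A$, we find

$$\begin{aligned}|\mathcal M|&\lesssim\eta(\varepsilon+|\beta|)^2,\\|\dot{\mathcal M}|&\lesssim\Big(\eta^2+\varepsilon^2\eta+\frac{\varepsilon^3|y'|}{A_*}\Big)(\varepsilon+|\beta|)^2+\eta(\varepsilon+|\beta|)|\dot\beta|.\end{aligned}$$

We integrate each term by parts. We then use (21), the Cauchy–Schwarz inequality, and $\int\varepsilon^3|y'|A_*^{-1}dt\lesssim1/K$. The result is

$$s_b^2\lesssim\varepsilon^2+\varepsilon s_b+(\varepsilon+K^{-1})s_b^2+s_c^2+\int_{t_1}^t\eta^2s_b^2\,dt'.\tag{22}$$

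Since $\int\eta^2dt\lesssim1$, (20), (22) and Gronwall's inequality give $s_b+s_c\le C\varepsilon$, with $C$ independent of $B$. For large $B$ this improves the first bound in (17).

**The target state.** Expanding $F(a\phi+\xi)$ gives

$$\frac{dA^2}{dt}=2\operatorname{Im}\big(\bar S\langle\phi^3,\xi\rangle\big)+O(\eta B^2\varepsilon^2).\tag{23}$$

By (8) and (10), the product of $S_+$ with $P\Psi_+$ contributes

$$2k\varepsilon^2y(2f-y)+O(\varepsilon^4y)=\frac{dY}{dt}+O(\varepsilon^4y).$$

The product of $S_-$ with $\Psi_-$ contributes nothing, because $v_-/\bar c$ is real. Every other contribution integrates to $O(B^2\varepsilon A_*)$, as follows.

- The errors in (23) and (10) are handled by $\int(y/A_*)\,d\tau\lesssim A_*$.
- The term with $r_c$ is at most $C(\int y^2d\tau)^{1/2}s_c\lesssim B\varepsilon A_*$.
- The cross terms of $S_\pm$ with $\Psi_\mp$, and the terms with $r_b$, have amplitude $O(B\varepsilon^2y)$. Their frequencies are $\pm2\omega$ and $\pm(E_i-E_0\pm\omega)$, which are nonzero. Integrating by parts with (18) and (21) bounds them by $CB\varepsilon^2+CB\varepsilon\int\varepsilon y\eta\,dt\lesssim B\varepsilon A_*$.

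Together with (14), this yields

$$|A^2-A_*^2|\lesssim B^2\varepsilon A_*\le\frac{B^2}{K}A_*^2=\frac{A_*^2}{B}.$$

For large $B$ the second bound in (17) is improved as well. Thus (17) holds up to $t=(M+1)L$.

At that time $A^2=Y(\infty)+O(\varepsilon)$, which is (5), and $\langle\phi_i,\psi\rangle=O(\varepsilon)$ for $i\ge1$. Afterwards $g=0$ and these populations are constant. The theorem is proved. ∎

## Superpositions, finite lattices and many atoms

In [3], the beating between surface states is used for spectroscopy. The superposition that beats can now be chosen at will.

**Corollary 1.** *Assume in addition that $\int\phi^3\phi_i\ne0$ for all $i$. Assume also that $\sum n_iE_i\ne0$ for integers with $\sum n_i=0$ and $0<\sum|n_i|\le8$. For every unit vector $\sum c_i\phi_i$ and every $\delta>0$, there is a protocol after which $\psi$ stays within $\delta$ in $L^2$ of $\sum c_i\phi_ie^{-iE_it}$, up to a constant phase.*

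*Proof.* After the capture, apply successive pulses $g=\varepsilon^2G(\tau)e^{-i\nu t}+{\rm c.c.}$ over a bounded range of $\tau$. Compare $\psi$ with $\Psi_++\sum a_i(\tau)\phi_ie^{-iE_it}$, where the $a_i$ solve the time-averaged equations.

As in the seeding stage, (6) and integration by parts bound the Duhamel integral of the residual, now by $O(\varepsilon)$. The terms that contain $\Psi_+$ are $O(\varepsilon^3)$ and last a time $O(L)$. Gronwall's inequality gives an $O(\varepsilon)$ error.

For $\nu=E_i-E_0$ and small $a_1,\dots,a_n$, the averaged equation is $ia_i'=G|a_0|^2a_0\int\phi^3\phi_i$ to leading order. Weak pulses therefore give each $a_i$ a small nonzero value, with phase as close as we wish to the desired one.

For $\nu=2(E_i-E_0)$, only $a_0$ and $a_i$ evolve. With $G=i\gamma\,a_i^2\bar a_0^2/|a_ia_0|^2$ and $\gamma$ real,

$$a_i'=\gamma|a_0|^2a_i\int\phi^2\phi_i^2,\qquad a_0'=-\gamma|a_i|^2a_0\int\phi^2\phi_i^2.$$

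The phases stay fixed, and any fraction less than one of the population of $\phi$ can be moved to $\phi_i$. These operations reach a dense set of superpositions. ∎

For a lattice cut off at $x=\ell$, use the same function $g(t)$. The extra source $V\mathbf 1_{x>\ell}\psi$ tends to zero in $L^2$ as $\ell\to\infty$, uniformly over the protocol. By Gronwall's inequality, (5) holds at the end of the protocol for every sufficiently long finite lattice.

Reference [3] also calls for a full quantum treatment. Consider

$$H_N(t)=\sum_{j=1}^NH_j+\frac{g(t)}N\sum_{i<j}\delta(x_i-x_j),$$

with all atoms initially in the state (2).

**Corollary 2.** *Under the assumptions of the theorem, for every $\delta>0$ there are $L$ and a step function $g$ with the following property. For all large $N$, the mean occupation of $\phi$ exceeds $(1-\delta)N$ at all times after the protocol.*

*Proof.* Choose $M$ and $L$ so that (5) exceeds $1-\delta/2$. Approximate $g$ in $L^1$ by a step function, which changes the final solution of (1) arbitrarily little.

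On each step we apply Liard's theorem [10]. It states that the Wigner measure of a sequence of states with kinetic energy $O(N)$ is transported by the mean-field flow. Its hypotheses are that the interaction is form-bounded with relative bound less than one, that (1) is well posed in $H^1$ with a locally Lipschitz nonlinearity, and a compactness condition (D2).

The first two are standard for a contact interaction. The third requires that $\Phi\mapsto\bar h(x)\Phi(x,x)$ be compact from $H^1(\mathbb R^2)$ to $H^{-1}(\mathbb R)$ for $h\in H^1$. This holds because the trace is bounded into $L^2$ and multiplication by $h$ is compact from $L^2$ to $H^{-1}$. Energy conservation preserves the kinetic bound from one step to the next.

The occupation per atom therefore converges to $|a|^2$ at the final time. Once $g=0$, it is exactly conserved. ∎

## Experimental feasibility

The modulation (4) has a simple form. Its carrier frequency is $\omega=E-E_0$. On the plateau $\theta=1$, for large $M$ and $L$ at fixed $\tau$, its envelope is

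$$\frac{8k}{|d|\sqrt L}\,\frac{\sqrt{1-\tanh2k\tau}}{1+\tanh2k\tau}.$$

This decreases to zero, so the switch-off is part of the capture. The mean-field potential $|g||\psi|^2$ is $O(L^{-1/2})$ at all times and positions. If $\theta$ rises like $e^{-1/s}$, with $s=\tau+M+1$, then $y\lesssim A_*^2\ln^2L$, so $|g|$ never exceeds $O(\ln^2L)$.

The result has limits. The scattering length must change sign, and the incident energy must lie in a gap. The theorem does not determine what a constant interaction can achieve. It is asymptotic in $L$, with constants that we have not optimized, and in Corollary 2 the atom number is taken large after $L$. Noise in the modulation, atom losses and transverse motion are not treated.

## Conclusion

Soliton scattering can fill any chosen surface state of a generic lattice with efficiency arbitrarily close to one. Two pulses create a small occupation out of the leading tail of the soliton. The occupied state then emits a wave that cancels the Bragg reflection, and so absorbs the remaining atoms. This strengthens the partial trapping observed numerically in [3] to a proved, complete and selective transfer, which also holds for the many-boson dynamics at large atom number.
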